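\documentstyle[aps,amsmath,amssymb]{revtex}
\begin{document}

\title{Polarization and localization in insulators without disconnectedness: The limits of Kohn's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Kohn, the ground state of an insulator is a sum of pieces occupying disconnected regions of configuration space. Souza, Wilkens, and Martin assumed this conjecture in order to identify their gauge-invariant cumulants of the polarization with those of a many-body Wannier function. For gapped lattice systems with finite-range interactions we prove that the identification is correct and that the conjecture is false. Whenever the Chern numbers vanish, the two sets of cumulants agree, order by order, with an error exponentially small in the linear size $L$. Yet in three dimensions there is an open set of insulators, adiabatically connected to the atomic limit, in which one measurement of the electron positions reveals the twist of the boundary conditions. The largest weight that a Wannier function can place in a single region, which should tend to one, then vanishes as $L^{-3/2}$ up to logarithms. No faster power is possible. The conjecture also fails for some time-reversal symmetric band insulators in two and three dimensions. It is true, in every dimension, when the Hamiltonian has no sign problem.
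\end{abstract}

\section{INTRODUCTION}

The ground state energy of an insulating ring hardly depends on the magnetic flux through the ring. Kohn explained this fact by a property of the wavefunction \cite{kohn}. He proposed that it is a sum of parts $\Psi_{\bf M}$ supported in essentially disconnected regions of configuration space, one for each value of an integer vector ${\bf M}$ that records how far the electrons have collectively wound around the sample. A flux can then be absorbed by giving each part its own phase, and the probability of every configuration stays the same.

The modern theory of polarization \cite{ksv} also uses the response of the ground state to a flux, or equivalently to twisted boundary conditions. Souza, Wilkens, and Martin (SWM) joined the two theories \cite{swm}. They constructed a generating function whose first cumulant is the Berry phase and whose second cumulant defines the localization length. They then showed that it generates the distribution of the center of mass in one of Kohn's parts, regarded as a maximally localized many-body Wannier function. As they emphasized, this step assumes Kohn's conjecture.

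Here we remove the assumption and then decide whether it holds. The cumulants of SWM turn out to be those of a Wannier function for every gapped lattice system with vanishing Chern numbers. Disconnectedness is a separate property. It holds for sign-free Hamiltonians, but for electrons it can fail almost completely, and the failure survives every sufficiently weak local perturbation.

Section \ref{overview} reviews earlier work. In Section \ref{wannier} we give the conjecture a quantitative form, and in Section \ref{cumulants} we derive the relation between cumulants without it. Section \ref{signfree} treats sign-free systems. The counterexamples are given in Sections \ref{band} and \ref{stable}, and Section \ref{conclusions} collects the results. Two estimates are proved in the Appendices.

\section{Overview of recent developments}
\label{overview}

Let $\Psi_{\bf k}$ be the ground state with twisted boundary conditions, ${\bf X}$ the sum of the electron coordinates, and $\Phi_{\bf k}=e^{-i{\bf k}\cdot{\bf X}}\Psi_{\bf k}$. An overline will denote the average over twists. In a gauge where $\Psi_{\bf k}$ is periodic in ${\bf k}$, SWM consider the two functions
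\begin{equation}
\label{CC}
\ln C({\boldsymbol\alpha})=\overline{\ln\langle\Phi_{\bf k}|\Phi_{{\bf k}+{\boldsymbol\alpha}}\rangle},
\qquad
C_{\rm W}({\boldsymbol\alpha})=\overline{\langle\Phi_{\bf k}|\Phi_{{\bf k}+{\boldsymbol\alpha}}\rangle}.
\end{equation}
The cumulants of $C$ are gauge invariant, apart from the quantum of polarization in the first one. Those of $C_{\rm W}$ depend on the gauge, but belong to a true probability distribution, that of ${\bf X}$ in a many-body Wannier function. The variance obtained from $C_{\rm W}$ is never smaller than that obtained from $C$ (Appendix B of Ref.~\cite{swm}). Kohn's conjecture supplies a gauge in which the two functions agree.

Later work has concentrated on the cumulants themselves \cite{resta,onishi,hetenyi}. One consequence of the conjecture, the insensitivity of bulk properties to the twist \cite{niu}, has been derived from the gap alone by Watanabe \cite{watanabe}, and for the Berry curvature by Kudo {\it et al.} \cite{kudo}. Section \ref{cumulants} extends their reasoning to all orders. To our knowledge the conjecture itself has been neither proved in general nor refuted.

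The closest work on the distribution $|\Psi|^2$ comes from the study of dephased states. Using an XY representation and field theory, Sarma argues that dephased insulators can show strong-to-weak symmetry breaking \cite{sarma}. Wan predicts a related power law for Chern insulators \cite{wan}. These predictions concern the displacement of one particle at fixed boundary conditions. The role of signs in correlations induced by measurement is discussed in Refs.~\cite{signs}.

Our three-dimensional model adapts two known ideas. Measuring a short-range entangled state can produce long-range order \cite{cat}, and the Higgs phase of a gauge theory provides states of the required kind \cite{higgs}. Recovery of phases from independent noisy link data in three dimensions was proved in Refs.~\cite{sync}. Our noise is correlated, and we treat it with the hierarchical decoding method of Refs.~\cite{decoder}.

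\section{MANY-BODY WANNIER FUNCTIONS}
\label{wannier}

\subsection{Definitions}

Consider a periodic cubic lattice of $L^d$ sites, each with a fixed number of spin-orbitals. The particles are electrons or, where indicated, hard-core bosons. The Hamiltonian is $H=\sum_Z h_Z$, where $h_Z$ conserves particle number, acts on a set $Z$ of diameter at most $r_0$, and has norm bounded independently of $L$. Distances are measured in the maximum norm. A configuration $x$ is a list of occupied orbitals.

Let $O$ be a number-conserving operator supported in a set of diameter less than $L/2$. Its twisted version is $O({\bf k})=e^{-i{\bf k}\cdot{\bf X}_O}Oe^{i{\bf k}\cdot{\bf X}_O}$, where ${\bf X}_O$ sums the coordinates of the particles in that set, continued without a jump across the cell boundary. We write $H({\bf k})=\sum_Zh_Z({\bf k})$, with ground state $\Phi_{\bf k}$. With ${\bf X}$ computed from coordinates in $[0,L)$, put
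\begin{equation}
H_{\boldsymbol\theta}=e^{i{\bf k}\cdot{\bf X}}H({\bf k})e^{-i{\bf k}\cdot{\bf X}},\qquad {\boldsymbol\theta}=L{\bf k}.
\end{equation}
This operator has period $2\pi$ in each $\theta_i$. The angle $\theta_i$ enters only the terms that straddle the cell boundary normal to axis $i$, which we call a seam. A unitary transformation diagonal in $x$ moves the seams to any other position.

By an {\it insulator} we mean a system whose ground state $\Psi_{\boldsymbol\theta}$ in Fock space is nondegenerate, with a gap of at least $\Delta>0$, for all ${\boldsymbol\theta}$ and all large $L$. The letters $c$ and $C$ without an argument denote positive constants independent of $L$ and ${\boldsymbol\theta}$. The symbol $\doteq$ means equality up to $O(e^{-cL})$, uniformly in ${\boldsymbol\theta}$.

Let $P=|\Phi_{\bf k}\rangle\langle\Phi_{\bf k}|$, let $E$ be the ground state energy, and let $R=(1-P)[H({\bf k})-E]^{-1}$. Fix $p\ge0$. Take number-conserving operators $O_0,\dots,O_p$ with supports of diameter at most $\sqrt L$ and norms bounded by a power of $L$. Appendix \ref{appA} shows that
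\begin{equation}
\label{ins}
G({\bf k})\equiv\langle\Phi_{\bf k}|O_0({\bf k})R_1O_1({\bf k})\cdots R_pO_p({\bf k})|\Phi_{\bf k}\rangle\doteq G(0),
\end{equation}
where each $R_j$ is either $R$ or the identity. In particular $\delta E\equiv\max_{\boldsymbol\theta}|E({\boldsymbol\theta})-E(0)|\doteq0$.

\subsection{A measure of disconnectedness}

The many-body Wannier function of SWM, in the limit of a dense mesh of twists, is
\begin{equation}
W(x,{\bf M})=\overline{e^{i{\boldsymbol\theta}\cdot{\bf M}}\Psi_{\boldsymbol\theta}(x)},\qquad {\bf M}\in{\mathbb Z}^d .
\end{equation}
The pair $(x,{\bf M})$ is a configuration whose total coordinate is ${\bf X}(x)+L{\bf M}$. By Parseval's identity, $C_{\rm W}$ is the characteristic function of this coordinate in the distribution $|W|^2$. The other Wannier functions are the translates of $W$ in ${\bf M}$.

A {\it region} selects one value ${\bf m}(x)$ of ${\bf M}$ for each $x$, so that its translates tile the space of pairs. The largest weight that one region can hold is
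\begin{equation}
K_L=\sup\sum_x\max_{\bf M}|W(x,{\bf M})|^2 ,
\end{equation}
where the supremum runs over all measurable choices of the phase of $\Psi_{\boldsymbol\theta}$. In every gauge the total overlap of $W$ with its translates obeys
\begin{equation}
\sum_x\sum_{{\bf M}\neq{\bf M}'}|W(x,{\bf M})W(x,{\bf M}')|\ge1-K_L ,
\end{equation}
as one sees by keeping only the maximizing ${\bf M}'$. The overlap with any one translate is at most twice the square root of the weight outside a region. We therefore take {\it Kohn's conjecture} to be the statement $K_L\doteq1$. We impose no restriction on the shape of the regions, which strengthens the counterexamples.

\subsection{Two criteria}

The first criterion bounds $K_L$ from above. Define the overlap of two position distributions by ${\cal B}({\boldsymbol\theta},{\boldsymbol\theta}')=\sum_x|\Psi_{\boldsymbol\theta}(x)\Psi_{{\boldsymbol\theta}'}(x)|$. Since $|W(x,{\bf M})|\le\overline{|\Psi_{\boldsymbol\theta}(x)|}$ in every gauge,
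\begin{equation}
\label{upper}
K_L\le\sum_x\Big(\overline{|\Psi_{\boldsymbol\theta}(x)|}\Big)^2=\overline{\overline{{\cal B}({\boldsymbol\theta},{\boldsymbol\theta}')}} .
\end{equation}

The second criterion expresses disconnectedness through the Hamiltonian. For $x'\ne x$ write
\begin{equation}
\langle x'|H_{\boldsymbol\theta}|x\rangle=-t(x',x)\,e^{-i{\boldsymbol\theta}\cdot{\bf w}(x',x)} ,
\end{equation}
where the bounded integer vector ${\bf w}$ counts the particles that cross the seams. The move from $x$ to $x'$ leaves the region ${\bf m}$ if ${\bf m}(x')\ne{\bf m}(x)+{\bf w}$. Let $\tau({\bf m})$ be the sum of $|t(x',x)\Psi_0(x')\Psi_0(x)|$ over such moves. Then
\begin{equation}
\label{lower}
1-K_L\le[2\tau({\bf m})+\delta E]/\Delta .
\end{equation}
Indeed, Kohn's trial function $\chi_{\boldsymbol\theta}=e^{-i{\boldsymbol\theta}\cdot{\bf m}}\Psi_0$ has energy at most $E(0)+2\tau$. The gap gives $|\langle\chi_{\boldsymbol\theta}|\Psi_{\boldsymbol\theta}\rangle|^2\ge1-(2\tau+\delta E)/\Delta$. Choose the gauge in which this overlap is nonnegative. Its average is $\sum_x\Psi_0^*(x)W(x,{\bf m}(x))$, which is at most $\sqrt{K_L}$ by the Schwarz inequality.

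Thus a counterexample to $K_L\doteq1$ also excludes any division of $\Psi_0$ into regions joined by exponentially weak matrix elements.

\section{Cumulants without disconnectedness}
\label{cumulants}

In this Section we prove the following statement. {\it For every insulator whose Chern numbers over the torus of twists vanish, there is a smooth periodic gauge in which}
\begin{equation}
\label{main}
\partial^{\bf n}_{\boldsymbol\alpha}\ln C_{\rm W}\big|_{{\boldsymbol\alpha}=0}\doteq\partial^{\bf n}_{\boldsymbol\alpha}\ln C\big|_{{\boldsymbol\alpha}=0}
\end{equation}
{\it for every fixed multi-index ${\bf n}$.} The exponential rate may depend on ${\bf n}$. The case $|{\bf n}|=2$ shows that $W$ attains the SWM lower bound on the spread, up to this error. The hypothesis is necessary, since a nonzero Chern number forbids a smooth periodic gauge.

\subsection{Gauge-invariant quantities}

Writing $\partial_i=\partial/\partial k_i$, perturbation theory gives $\partial_iE={\rm Tr}\,P\partial_iH$ and
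\begin{eqnarray}
\partial_iP&=&-R(\partial_iH)P-P(\partial_iH)R,\nonumber\\
\partial_iR&=&-R(\partial_iH-\partial_iE)R+P(\partial_iH)R^2+R^2(\partial_iH)P .
\label{pert}
\end{eqnarray}
Call a function of ${\bf k}$ {\it regular} if it is a fixed polynomial in traces ${\rm Tr}\,PS$, where each $S$ is a fixed product of factors $P$, $R$, and derivatives of $H({\bf k})$. Regular functions are periodic and bounded by a power of $L$. By Eq.~(\ref{pert}) their derivatives are regular.

Now expand each derivative of $H$ into local terms and factorize the trace at each $P$. This produces polynomially many products of quantities of the form (\ref{ins}). Hence a regular function $f$ obeys $f({\bf k})\doteq f(0)$. Its derivatives are regular and have zero average, so each of them is $\doteq0$.

\subsection{The maximally localized gauge}

The Berry curvature $F_{ij}=i{\rm Tr}\,P[\partial_iP,\partial_jP]$ is regular, and its average is proportional to a Chern number. Therefore $F_{ij}$ and its derivatives are $\doteq0$.

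A line bundle over a torus with zero Chern numbers is trivial, so a smooth periodic gauge exists. Let ${\cal A}_i=i\langle\Phi_{\bf k}|\partial_i\Phi_{\bf k}\rangle$. As in the one-electron problem \cite{mv}, solving a Poisson equation for the phase gives $\sum_i\partial_i{\cal A}_i=0$. A further phase $e^{i{\boldsymbol\theta}\cdot{\bf M}}$ makes $|\overline{{\cal A}_i}|\le L$. In this gauge $\nabla^2{\cal A}_j=\sum_i\partial_iF_{ij}$. Solving by Fourier series shows that ${\cal A}_j-\overline{{\cal A}_j}$ and each of its derivatives are $\doteq0$.

Repeated use of $\partial_i\Phi_{\bf k}=(\partial_iP-i{\cal A}_i)\Phi_{\bf k}$ expresses
\begin{equation}
\mu_{\bf n}({\bf k})=\langle\Phi_{\bf k}|\partial^{\bf n}\Phi_{\bf k}\rangle
\end{equation}
as a polynomial in regular functions, the ${\cal A}_i$, and their derivatives. Thus $\mu_{\bf n}({\bf k})\doteq\overline{\mu_{\bf n}}$, and both are polynomially bounded. Let $\kappa_{\bf n}$ be the polynomial that expresses a cumulant through moments. By Eq.~(\ref{CC}), the left side of Eq.~(\ref{main}) is $\kappa_{\bf n}[\overline{\mu}]$ and the right side is $\overline{\kappa_{\bf n}[\mu]}$. This proves Eq.~(\ref{main}).

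\subsection{How small can $K_L$ be?}

The gauge-invariant variance of $X_i$ is $\overline{\|R(\partial_iH)\Phi_{\bf k}\|^2}$. It is at most $\Delta^{-2}$ times the average variance of $\partial_iH$, and hence at most $CL^d$ by clustering [Eq.~(\ref{cluster})]. By Eq.~(\ref{main}) the same bound holds for $|W|^2$.

Restricting ${\bf X}+L{\bf M}$ to a half-open cube of side $L$ defines a region. For $d=1$ we center it on the mean and apply Chebyshev's inequality. For $d\ge2$, half the weight lies in a cube of side $CL^{d/2}$, which is covered by $CL^{d(d-2)/2}$ regions. Therefore, when the Chern numbers vanish,
\begin{equation}
\label{floor}
K_L\ge1-C/L\quad(d=1),\qquad K_L\ge cL^{-d(d-2)/2}\quad(d\ge2).
\end{equation}
For $d=3$, SWM noted that the distributions of the center of mass overlap, while expecting the full Wannier functions to remain disconnected. We will find that the second bound can be attained up to logarithms.

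\section{Sign-free insulators}
\label{signfree}

{\it If an insulator has $t(x',x)\ge0$ for all $x'\ne x$, then $K_L\doteq1$.} This covers hard-core bosons in any dimension with positive hopping amplitudes $t$ and arbitrary finite-range density interactions. It also covers spinless electrons on a ring with nearest-neighbor hopping, after a shift of $\theta$ by $\pi$ if necessary. By Eq.~(\ref{lower}), it suffices to construct a region with $\tau\doteq0$.

We may take $\psi=\Psi_0\ge0$. Put $J_{x'x}=t(x',x)\psi(x')\psi(x)$, and note that $\sum J_{x'x}\le2\|H\|$. The eigenvalue equation for $\psi$ gives, for any function $u$,
\begin{equation}
\label{dirichlet}
{\cal E}_{\boldsymbol\theta}(u)\equiv\langle u\psi|H_{\boldsymbol\theta}-E(0)|u\psi\rangle
=\frac12\sum_{x',x}J_{x'x}\big|u(x')-e^{-i{\boldsymbol\theta}\cdot{\bf w}}u(x)\big|^2 .
\end{equation}
The energy of $|\Psi_{\boldsymbol\theta}|$ in the untwisted Hamiltonian is at most $E({\boldsymbol\theta})\doteq E(0)$. The gap then implies $|\Psi_{\boldsymbol\theta}|\doteq\psi$ in norm. Let $u$ be the phase factor of $\Psi_{\boldsymbol\theta}$, set equal to one at its zeros. It follows that ${\cal E}_{\boldsymbol\theta}(u)\le\varepsilon$, with $\varepsilon\doteq0$ independent of ${\boldsymbol\theta}$.

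Choose an axis $i$, an integer $n\ge2$, and the twist $\theta_i=2\pi/n$ with the other components zero. Equation (\ref{dirichlet}) gives ${\cal E}_0(u^n)\le n^2\varepsilon$. Adjust the constant phase of $u$ so that $\langle\psi|u^n\psi\rangle\ge0$. The gap yields
\begin{equation}
\|(u^n-1)\psi\|^2\le2n^2\varepsilon/\Delta .
\end{equation}
Let $v(x)=e^{-2\pi i\tilde m(x)/n}$ be the $n$th root of unity nearest to $u(x)$. Since $|u-v|\le(\pi/2n)|u^n-1|$, we have $\|(u-v)\psi\|^2\le\pi^2\varepsilon/2\Delta$. Consequently ${\cal E}_{\boldsymbol\theta}(v)\le\varepsilon'$, where $\varepsilon'\doteq0$ does not depend on $n$.

A move with $\tilde m(x')\not\equiv\tilde m(x)+w_i\pmod n$ contributes at least $8J_{x'x}/n^2$ to ${\cal E}_{\boldsymbol\theta}(v)$. Such moves therefore have total weight at most $n^2\varepsilon'/8$.

Finally, represent $\tilde m$ by an integer $m_i$ in a window of $n$ consecutive integers. There are $n$ inequivalent windows. A move that obeys the congruence violates $m_i(x')=m_i(x)+w_i$ for at most $|w_i|$ of them. For some window, then, the weight of all violating moves is at most
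\begin{equation}
n^2\varepsilon'/8+C\|H\|/n .
\end{equation}
Taking $n$ of order $\varepsilon'^{-1/3}$ makes this exponentially small. Repeating the construction for each axis gives $\tau({\bf m})\doteq0$, as required.

\section{Band insulators}
\label{band}

Consider independent electrons in two dimensions with conserved spin and Bloch Hamiltonians
\begin{equation}
h_\uparrow({\bf q})=\sigma_1\sin2q_1+\sigma_2\sin q_2+\sigma_3(1-\cos2q_1-\cos q_2),
\qquad h_\downarrow({\bf q})=h_\uparrow(-{\bf q})^* .
\end{equation}
The Pauli matrices act on two orbitals. This is the model of Ref.~\cite{qwz} with $q_1$ doubled, so the two filled bands have opposite Chern numbers of magnitude two. The system is time-reversal symmetric, has zero Hall conductance and trivial ${\mathbb Z}_2$ index, and admits exponentially localized one-electron Wannier functions \cite{brouder}. Nevertheless, {\it it has $K_L\le1-c$, and a three-dimensional stack of $L$ uncoupled layers has $K_L\to0$.}

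The probabilities factorize over spins and layers. By Eq.~(\ref{upper}) it is enough to study the overlap ${\cal B}$ for one spin in one layer, and $\Psi_{\boldsymbol\theta}$ will denote that state.

We first need a bound on its variation with the twist. Let ${\cal P}({\bf q})$ be the analytic projector on the filled band and $u_{\bf q}$ a unit vector in its range. Let $S_{\boldsymbol\theta}$ be the Slater determinant of the plane waves with amplitudes ${\cal P}({\bf q}+{\boldsymbol\theta}/L)u_{\bf q}$, for the $L^2$ allowed momenta. Because ${\cal P}(\partial{\cal P}){\cal P}=0$, the overlap $\langle S_{{\boldsymbol\theta}'}|S_{\boldsymbol\theta}\rangle$ is a product of $L^2$ factors $1+O(L^{-2})$. This holds uniformly for complex twists with $|\theta_i|,|\theta_i'|\le4$. Hence
\begin{equation}
\Phi_{\boldsymbol\theta}=S_{\boldsymbol\theta}\,\langle S_{{\boldsymbol\theta}^*}|S_{\boldsymbol\theta}\rangle^{-1/2}
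\end{equation}
is holomorphic and bounded in norm on this polydisc, uniformly in $L$. For real twists it is the normalized ground state of $H({\boldsymbol\theta}/L)$.

Let $\Lambda(x)$ be the maximum of $|\nabla_{\boldsymbol\theta}\Phi_{\boldsymbol\theta}(x)|$ on $[-\pi,\pi]^2$. Cauchy's formula bounds $\Lambda(x)^2$ by a constant times the mean of $|\Phi_{\boldsymbol\theta}(x)|^2$ over $|\theta_1|=|\theta_2|=4$. Therefore $\sum_x\Lambda(x)^2\le C$.

For every $x$, the amplitude $\Psi_{\boldsymbol\theta}(x)$ vanishes at some twist, a fact familiar from the quantum Hall effect \cite{arovas}. Otherwise, making it positive would define a smooth periodic gauge, although the many-body Chern number equals that of the band \cite{niu}.

Put $a(x)=\overline{|\Psi_{\boldsymbol\theta}(x)|}$. The function $|\Psi_{\boldsymbol\theta}(x)|$ has Lipschitz constant at most $\Lambda(x)$, so $a\le\sqrt2\pi\Lambda$. It is at most $a/2$ on a disc of radius $a/2\Lambda<\pi$ around its zero. Its variance over twists is thus at least $a^4/(64\pi\Lambda^2)$. With $b=\sum_xa(x)^2=\overline{\overline{\cal B}}$, the variances sum to $1-b$. Omitting configurations with $a=0$, the Schwarz inequality gives
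\begin{equation}
1-b\ge\frac1{64\pi}\sum_x\frac{a(x)^4}{\Lambda(x)^2}\ge cb^2 .
\end{equation}
Hence $b\le1-c$, which proves the first claim.

For the stack, $K_L\le\overline{\overline{{\cal B}^L}}$. The total variation distance between two distributions lies between $1-{\cal B}$ and $\sqrt{1-{\cal B}^2}$. Since $b\le1-c$, some set of configurations has a probability $g_L({\boldsymbol\theta})$ that varies by at least $c$. The function $g_L$ is a sum of terms $\Phi_{\boldsymbol\theta}(x)\Phi_{{\boldsymbol\theta}^*}(x)^*$, so it is holomorphic and uniformly bounded on the polydisc.

By Montel's theorem, every sequence of sizes has a subsequence along which $g_L$ converges, locally uniformly, to a nonconstant analytic function. The limit takes different values at almost every pair of real twists. Since ${\cal B}^2\le1-[g_L({\boldsymbol\theta})-g_L({\boldsymbol\theta}')]^2$, we have ${\cal B}^L\to0$ almost everywhere along the subsequence. Dominated convergence gives $K_L\to0$.

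\section{A STABLE COUNTEREXAMPLE IN THREE DIMENSIONS}
\label{stable}

The preceding examples rely on a conservation law. We now show that none is needed beyond that of charge.

{\it There is a periodic, finite-range electron Hamiltonian $H^{(0)}$ in three dimensions with the following property. For each $r_0$ there is $g_0>0$ such that, for every number-conserving $V=\sum_ZV_Z$ with ${\rm diam}\,Z\le r_0$ and $\|V_Z\|\le g_0$, the system $H^{(0)}+V$ is an insulator adiabatically connected to an atomic one, and for large even $L$}
\begin{equation}
\label{sharp}
cL^{-3/2}\le K_L\le L^{-3/2}(\ln L)^C .
\end{equation}
{\it Moreover, one configuration drawn from $|\Psi_{\boldsymbol\theta}|^2$ determines ${\boldsymbol\theta}$ modulo $\pi$ to within $L^{-1/2}(\ln L)^C$, with probability tending to one.}

\subsection{The model}

Fix a large integer $J$, independent of $L$. Each site ${\bf r}$ has a {\it reservoir} made of $6J$ pairs of orbitals. For $|n|\le3J$, let $|n\rangle$ be its state with just the first $3J+n$ pairs filled. Each link $e=({\bf r},{\bf r}')$, oriented along a positive axis, has a {\it dial} made of $J$ orbitals $y=0,\dots,J-1$, assigned to the site ${\bf r}$. For one electron on a dial define
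\begin{equation}
|j\rangle=J^{-1/2}\sum_ye^{2\pi ijy/J}|y\rangle,\qquad j=0,\dots,J-1 .
\end{equation}
In the atomic state, every reservoir has $n=0$ and every dial has one electron at $y=0$. Let $H_{\rm at}$ count the orbitals whose occupation differs from this configuration. It is a free-electron Hamiltonian with gap one.

Choose a number-conserving unitary $T_e$ on the two reservoirs of $e$ that sends $|n,n'\rangle$ to $|n-1,n'+1\rangle$ whenever both states exist. Let $U_e$ apply $T_e^j$ when the dial is in the state $|j\rangle$, and do nothing when the dial does not hold exactly one electron. Let $U$ be the product of the $U_e$ in six layers of disjoint links, ordered by direction and parity. We take
\begin{equation}
H^{(0)}=UH_{\rm at}U^\dagger .
\end{equation}
Twisting respects products of local operators, so $H^{(0)}_{\boldsymbol\theta}=U_{\boldsymbol\theta}H_{\rm at}U_{\boldsymbol\theta}^\dagger$. Put $A_e=2\theta_i$ on links crossing seam $i$ and $A_e=0$ elsewhere. The atomic dial state is the uniform superposition of the $|j\rangle$, and no reservoir overflows during the circuit. The ground state is therefore
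\begin{equation}
\label{state}
\Psi^{(0)}_{\boldsymbol\theta}=J^{-3L^3/2}\sum_{\{j_e\}}e^{-i\sum_eA_ej_e}\,|\{j_e\}\rangle\,|\{n_{\bf r}=-({\rm div}\,j)_{\bf r}\}\rangle .
\end{equation}
A position measurement reads the variables $y_e$, which are conjugate to the transferred charges $j_e$.

The operator $U_{\boldsymbol\theta}^\dagger(H^{(0)}+V)_{\boldsymbol\theta}U_{\boldsymbol\theta}$ is $H_{\rm at}$ plus a weak, even, finite-range interaction. We use the stability theorem for gapped free fermions \cite{stability}: if the local strength of such an interaction is below a threshold independent of $L$, the ground state remains nondegenerate and uniformly gapped. The threshold depends only on the range, the number of orbitals, and the free Hamiltonian, so it is uniform in ${\boldsymbol\theta}$.

Thus $H^{(0)}+V$ is an insulator for small $g_0$. Switching off $V$, and then deforming each $U_e$ to the identity through number-conserving unitaries, connects it to $H_{\rm at}$ without closing the gap. Its Chern numbers vanish, and Eq.~(\ref{floor}) gives the lower bound in Eq.~(\ref{sharp}).

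\subsection{Phase variables}

Define $z_e=e^{2\pi iy/J}$ if the dial holds exactly one electron, at $y$, and $z_e=1$ otherwise. This is a function of the configuration. As an operator it raises $j_e$ by one modulo $J$.

For the analysis only, imagine also measuring a phase $\phi_{\bf r}$ of each reservoir, using the positive operators
\begin{equation}
\Pi(\phi)=\frac1{2\pi}\Big[|\phi\rangle\langle\phi|+1-\sum_n|n\rangle\langle n|\Big],
\qquad|\phi\rangle=\sum_ne^{-in\phi}|n\rangle .
\end{equation}
They integrate to the identity, and $\int e^{i\phi}\Pi(\phi)d\phi=\sum_n|n+1\rangle\langle n|$. They are even and commute with the dial occupations. We thus obtain an ordinary joint distribution of all $z_e$ and $\phi_{\bf r}$, in which the $z_e$ are distributed as in $|\Psi_{\boldsymbol\theta}|^2$. Define the noise $\eta_e\in(-\pi,\pi]$ by
\begin{equation}
\label{noise}
e^{i\eta_e}=z_e\,e^{i(\phi_{{\bf r}'}-\phi_{\bf r}-A_e)} .
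\end{equation}

The mean of a bounded local function of the $\eta_e$ is the expectation of an operator on the endpoints of those links, with norm at most the supremum of the function. Products of functions with disjoint sets of endpoints correspond to products of operators. A gauge transformation $e^{-i\lambda\hat N}$ at one site replaces $\Pi(\phi)$ by $\Pi(\phi+2\lambda)$. Hence this operator conserves particle number, and the term $A_e$ in Eq.~(\ref{noise}) is exactly what twisting it produces. Equations (\ref{ins}) and (\ref{cluster}) therefore apply to local functions of the noise.

The operator corresponding to $e^{i\eta_e}$ sends each term of Eq.~(\ref{state}) with $j_e<J-1$ to the term with $j_e+1$. The remaining terms become orthogonal to the state, since their reservoir charges no longer match the $j_e$. For $V=0$ we obtain $\langle e^{i\eta_e}\rangle=1-1/J$, and Markov's inequality gives
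\begin{equation}
\label{rare}
{\rm Prob}(|\eta_e|\ge\pi/4)\le4/J .
\end{equation}

\subsection{Removal of defects}

Let $d$ now denote the lattice exterior derivative, so that $(d\eta)_p$ is the oriented sum of $\eta$ around a plaquette $p$. Let $f_p\in(-\pi,\pi]$ be the argument of the oriented product of the $z_e$ around $p$. By Eq.~(\ref{noise}),
\begin{equation}
f=d\eta+2\pi s ,
\end{equation}
where $s_p$ is an integer with $|s_p|\le2$. It vanishes if all four edges have $|\eta_e|<\pi/4$.

Regard $s$ as a flow between neighboring cubes. It cannot be read from the configuration, but its divergence, the monopole charge $\rho=df/2\pi$, can. Let $D_0$ be the set of cubes having a face with $s_p\ne0$.

An {\it $\ell$-island} of a set is a nonempty subset of diameter at most $\ell$ whose distance from the rest exceeds $\ell$. Distinct $\ell$-islands are disjoint. Put $\ell_n=100\cdot20^n$, and obtain $D_{n+1}$ by removing all $\ell_n$-islands from $D_n$. Let $n_*$ be the first index with $\ell\equiv\ell_{n_*}\ge(\ln L)^5$. Appendix \ref{appB} shows that, for large $J$ and small $g_0$,
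\begin{equation}
\label{sparse}
{\rm Prob}(D_{n_*}\ne\emptyset)\le L^3\exp[-c(\ln L)^{1.15}] .
\end{equation}
We call an island removed at step $n<n_*$ a {\it piece of level $n$}, and regard $D_{n_*}$ as one piece of level $n_*$. For $n<n_*$, distinct pieces of level at least $n$ are more than $\ell_n$ apart. In particular the flow $s$ never joins different pieces. It splits as $s=\sum_Is_I$, and each piece $I$ is neutral.

We construct a second flow $\hat s$ from $\rho$ alone. At step $n=0,\dots,n_*-1$, consider the set of cubes that still carry charge. Erase the charges in each neutral $\ell_n$-island of this set, and add to $\hat s$ an integer flow with those charges as its divergence. To be definite, join each charge to the first cube of its island by a shortest path inside the bounding box, using fixed orderings.

At the start of step $n$, the remaining charges lie in pieces of level at least $n$, and each piece is neutral. This follows by induction. An erased island has diameter at most $\ell_n$, so it lies in one piece and its removal preserves neutrality. The remaining charges of a piece of level $n$, if any, form a neutral $\ell_n$-island and are all erased. The same separation shows that each piece is treated as if it were alone.

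A piece $I$ of level less than $n_*$ thus receives a flow $\hat s_I$ determined by $s_I$, with the same divergence. Their difference consists of closed loops in the bounding box of $I$, with total length at most $C\ell^4$. Such loops bound a surface in the box, so
\begin{equation}
s_I-\hat s_I=d\nu_I
\end{equation}
for an integer link field $\nu_I$ supported there. The sum $a_I$ of $\nu_I$ over links parallel to axis 1 is the signed area of the projected loops. It is determined by $s_I$ and obeys $|a_I|\le C\ell^5$. When $D_{n_*}$ is empty,
\begin{equation}
\label{clean}
f-2\pi\hat s=d\eta',\qquad\eta'=\eta+2\pi\sum_I\nu_I .
\end{equation}

\subsection{Reading the twist}

Let $\gamma$ run over the $L^2$ closed lines parallel to axis 1. Fix one of them, $\gamma_0$, and choose ribbons of plaquettes $\Sigma_\gamma$ with boundary $\gamma-\gamma_0$. The quantity
\begin{equation}
\Theta_1=\arg\prod_{e\in\gamma_0}z_e+\frac1{L^2}\sum_\gamma\sum_{p\in\Sigma_\gamma}(f-2\pi\hat s)_p
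\end{equation}
depends only on the measured configuration.

Suppose that $D_{n_*}$ is empty. Modulo $2\pi$, the first term is $2\theta_1+\sum_{e\in\gamma_0}\eta'_e$. By Eq.~(\ref{clean}) and Stokes' theorem, the second term replaces the sum along $\gamma_0$ by its average over all lines. Hence
\begin{equation}
\label{estimate}
\Theta_1\equiv2\theta_1+Y\pmod{2\pi},\qquad Y=\frac1{L^2}\sum_QY_Q .
\end{equation}
Here $Q$ runs over cubes. The variable $Y_Q$ is the noise on the link along axis 1 that starts at the lowest corner of $Q$, plus $2\pi a_I$ if $Q$ is the first cube of a piece $I$ of level less than $n_*$.

This defines $Y_Q$ for every outcome, whether or not $D_{n_*}$ is empty. It is bounded by $C\ell^5$ and is a function of the noise within distance $\ell$ of $Q$ (see Appendix \ref{appB}). By Eq.~(\ref{ins}), $\langle Y\rangle\doteq b_1$, where $b_1$ is the mean at zero twist.

Next expand the eighth central moment of $\sum_QY_Q$. By clustering, a term with one cube more than $3\ell$ from the other seven is smaller than any power of $1/L$. In every other term the cubes form at most four groups. There are at most $CL^{12}\ell^{21}$ such terms, each bounded by $C\ell^{40}$. Therefore
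\begin{equation}
\langle|Y-b_1|^8\rangle\le C\sigma^8,\qquad\sigma=L^{-1/2}\ell^8 .
\end{equation}
Combining this with Eqs.~(\ref{sparse}) and (\ref{estimate}), and treating the other axes alike, we find for $0<\delta\le\pi$
\begin{equation}
\label{tail}
{\rm Prob}\big[{\rm dist}(\Theta_i-b_i-2\theta_i,\,2\pi{\mathbb Z})\ge\delta/2\big]\le C(\sigma/\delta)^8 .
\end{equation}
This proves the assertion about a single configuration.

Given two twists, let $\delta=\max_i{\rm dist}(2\theta_i-2\theta_i',2\pi{\mathbb Z})$. For a maximizing axis, Eq.~(\ref{tail}) supplies a set of configurations with probability at least $1-C(\sigma/\delta)^8$ at one twist and at most $C(\sigma/\delta)^8$ at the other. Applying the Schwarz inequality on this set and on its complement gives ${\cal B}\le C(\sigma/\delta)^4$. Finally, Eq.~(\ref{upper}) yields
\begin{equation}
K_L\le C\int_0^\pi\min\{1,(\sigma/\delta)^4\}\,\delta^2d\delta\le C\sigma^3 ,
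\end{equation}
which completes the proof of Eq.~(\ref{sharp}).

\section{conclusions}
\label{conclusions}

We have separated two statements that were tied together in the generating function approach. The identification of the gauge-invariant cumulants with those of a maximally localized many-body Wannier function follows from a gap and vanishing Chern numbers. The disconnectedness of that function does not, as summarized in Table \ref{table}.

In the model of Section \ref{stable} the energy is exactly independent of the twist when $V=0$. Yet by Eq.~(\ref{lower}), every division of configuration space into regions cuts moves of total weight at least of order $\Delta$. Their contributions to the energy cancel by interference, which Section \ref{signfree} shows to be impossible without signs. The model is also joined by a gapped path to an atomic insulator with $K_L=1$. Disconnectedness is therefore not a property of an insulating phase.

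Our results concern lattice models with finite-range interactions, and Eq.~(\ref{main}) holds at each fixed order rather than uniformly in ${\boldsymbol\alpha}$. The stable counterexample is artificial, and our unoptimized estimates require a very large $J$. We have not determined whether failure can be stable in two dimensions, or whether it occurs in the band structures of ordinary semiconductors.

\begin{table}
\caption{The largest weight $K_L$ of a many-body Wannier function in one region. Kohn's conjecture is $K_L\doteq1$. The cumulant relation (\ref{main}) holds in every row.}
\label{table}
\begin{tabular}{lll}
Class of insulators & Bound for the whole class & Counterexample\\
\hline
Sign-free, any $d$ & $K_L\doteq1$ & None\\
$d=1$ & $K_L\ge1-C/L$ & \\
$d=2$, zero Chern number & $K_L\ge c$ & $K_L\le1-c$ (band insulator)\\
$d=3$, zero Chern numbers & $K_L\ge cL^{-3/2}$ & $K_L\le L^{-3/2}(\ln L)^C$ (open set)\\
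\end{tabular}
\end{table}

\appendix

\section{Insensitivity to the boundary conditions}
\label{appA}

We use two standard results for bounded finite-range interactions, both valid for even fermionic operators \cite{hk,nsy}. Let $O$ and $O'$ conserve particle number and have supports $Z$ and $Z'$ at distance $r$. The first result is exponential clustering in a nondegenerate gapped ground state,
\begin{equation}
\label{cluster}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C|Z||Z'|\,\|O\|\|O'\|e^{-cr}.
\end{equation}
The second is the Lieb-Robinson bound. If $H_\lambda$ contains the terms of $H$ supported within distance $\lambda$ of $Z$, then the evolutions of $O$ under $H$ and $H_\lambda$ for a time $t$ differ in norm by at most $C|Z|\|O\|e^{C|t|-c\lambda}$.

Following the filtering method of Ref.~\cite{hk}, define for $\lambda\ge1$
\begin{equation}
O^\lambda=\int dt\,g(t)e^{-itH_\lambda}Oe^{itH_\lambda},\qquad
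g(t)=\frac i2\,{\rm sgn}(t)\,{\rm erfc}\frac{|t|}{2\sqrt\lambda}.
\end{equation}
Here $\int g(t)e^{-i\omega t}dt=(1-e^{-\lambda\omega^2})/\omega$. If $H_\lambda$ were replaced by $H$, the vector $O^\lambda\Psi$ would differ from $RO\Psi$ by at most $\|O\|e^{-\lambda\Delta^2}/\Delta$. The error in this replacement is controlled by the Lieb-Robinson bound for $|t|$ below a small multiple of $\lambda$, and by the Gaussian decay of $g$ beyond it. Thus
\begin{equation}
\label{filter}
\|RO\Psi-O^\lambda\Psi\|\le C|Z|\|O\|e^{-c\lambda},\qquad\|O^\lambda\|\le C\sqrt\lambda\,\|O\| .
\end{equation}
Take $\lambda=r/2$ and use Eq.~(\ref{cluster}) together with $\langle RO\rangle=0$. This gives
\begin{equation}
\label{response}
|\langle O'RO\rangle|\le C|Z||Z'|\,\|O\|\|O'\|e^{-cr}.
\end{equation}
For bounded $r$ the same inequality follows directly from the gap.

To prove Eq.~(\ref{ins}), apply Eq.~(\ref{filter}) from right to left with $\lambda=L/[8(p+1)^2]$. We obtain $G\doteq\langle\tilde O\rangle$, where $\tilde O$ has polynomially bounded norm. It is built from the $O_j$ and from Hamiltonian terms within distance $p\lambda$ of their supports.

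On each axis, these neighborhoods project into $p+1$ intervals of total length less than $L/2$. There remains a free interval of length at least $L/[2(p+1)]$. Move the seam to its center. In this gauge $\tilde O$ does not depend on ${\boldsymbol\theta}$, and $H'=\partial H_{\boldsymbol\theta}/\partial\theta_i$ is supported at a distance of order $L$ from it. Equation (\ref{response}) now gives
\begin{equation}
\frac{\partial\langle\tilde O\rangle}{\partial\theta_i}=-\langle\tilde ORH'\rangle-\langle H'R\tilde O\rangle\doteq0 .
\end{equation}
Integration over the torus of twists proves Eq.~(\ref{ins}).

\section{Sparseness of the defects}
\label{appB}

Whether a cube $Q\in D_n$ belongs to an $\ell_n$-island, and to which one, is determined by $D_n$ within distance $2\ell_n$ of $Q$. The event $Q\in D_n$ therefore depends on $D_0$ within distance $\sum_{m<n}2\ell_m\le2\ell_n/19$. It depends only on the noise on links within distance $\ell_n/8$. The same count establishes the locality of $Y_Q$ used in the text.

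If $Q\in D_{n+1}$, there is a cube $Q'\in D_n$ whose distance from $Q$ lies in $(\ell_n/2,3\ell_n/2]$. Otherwise the part of $D_n$ within $\ell_n/2$ of $Q$ would be an island. The events $Q\in D_n$ and $Q'\in D_n$ have supports more than $\ell_n/4$ apart. Let $\epsilon_n$ be the maximum of ${\rm Prob}(Q\in D_n)$ over cubes and twists. For $n<n_*$, Eq.~(\ref{cluster}) gives
\begin{equation}
\label{recursion}
\epsilon_{n+1}\le(4\ell_n)^3(\epsilon_n^2+\zeta_n),\qquad\zeta_n=C\ell_n^6e^{-c\ell_n}.
\end{equation}
We compare this with the sequence
\begin{equation}
\beta_n=\tfrac12(80\ell_n)^{-3}e^{-2^n},\qquad(4\ell_n)^3\beta_n^2=\tfrac12\beta_{n+1}.
\end{equation}

First take $V=0$. The circuit enlarges a support by at most two sites in each direction, so the two events are independent and $\zeta_n$ may be replaced by zero. A cube has twelve edges, and Eq.~(\ref{rare}) gives $\epsilon_0\le48/J$. Fix $J\ge48/\beta_0$; the value $10^{15}$ suffices. Then $\epsilon_n\le\beta_n/2$ for $1\le n\le n_*$.

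With $J$ fixed, the constants in $\zeta_n$ are uniform over all sufficiently weak $V$ of range $r_0$. Since $\ell_n$ grows as $20^n$, there is an $n_1\ge1$, independent of $L$ and $V$, such that $\zeta_n\le\beta_n^2$ for $n\ge n_1$.

The event $Q\in D_{n_1}$ corresponds to an operator $O$ with $\|O\|\le1$ and support of fixed size. Along the gapped path $H^{(0)}+\lambda V$, $0\le\lambda\le1$, Eq.~(\ref{response}) yields
\begin{equation}
\Big|\frac{d\langle O\rangle}{d\lambda}\Big|\le2\sum_Z|\langle ORV_Z\rangle|\le Cg_0 ,
\end{equation}
with $V_Z$ twisted as usual. Reducing $g_0$ therefore ensures $\epsilon_{n_1}\le\beta_{n_1}$. Equation (\ref{recursion}) then gives $\epsilon_n\le\beta_n$ for $n_1\le n\le n_*$.

Finally, $2^{n_*}=(\ell/100)^{\ln2/\ln20}\ge c(\ln L)^{1.15}$. Summing over the $L^3$ cubes proves Eq.~(\ref{sparse}).

\end{document}
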